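\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\stirl}{\mathrm{stirl}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\LE}{\mathrm{G}}
\newcommand{\lE}{\mathrm{g}}
\newcommand{\sa}{\mathrm{a}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp lower bounds on Ehrhart coefficients]{Sharp lower bounds on all
coefficients of Ehrhart polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice polytopes, Ehrhart polynomial, Nicholson-type formula}
\subjclass[2020]{52B20, 52C07, 11H06}

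\begin{abstract}
We determine the least value of each Ehrhart coefficient among all lattice
polytopes of given dimension and volume. This improves the lower bounds of Henk
and Tagami and settles a conjecture of Tsuchiya. He had checked the conjecture
by computer in dimensions $d\leq 1000$; we prove it for all $d\geq 1000$, and in
these dimensions we also find all cases of equality. The main tool is a
Nicholson-type formula for the derivatives of the falling factorial.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\mathcal{P}^d$ stands for the family of $d$-dimensional convex
polytopes in $\R^d$ with vertices in $\Z^d$, and $\LE(S)$ for the number of
points of $\Z^d$ in a set $S$. By a theorem of Ehrhart \cite{Ehrhart}, the
number $\LE(t\,P)$, $P\in\mathcal{P}^d$, is a polynomial in the positive
integer $t$. We expand it in two bases,
\begin{equation}
 \LE(t\,P)=\sum_{r=0}^d \lE_r(P)\,t^r=\sum_{i=0}^d \sa_i(P)\binom{t+d-i}{d}.
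\label{eq:ehrhart}
\end{equation}
Here $\lE_0(P)=1$ and $\lE_d(P)=\vol(P)$, and $2\,(d-1)!\,\lE_{d-1}(P)$ is the
sum of the normalized volumes of the facets of $P$. The $\sa_i(P)$ are the
coefficients of the $h^\star$-polynomial. They are non-negative integers
\cite{Stanley} with sum $d!\,\vol(P)$, and
\begin{equation*}
 \sa_0(P)=1,\qquad \sa_1(P)=\LE(P)-(d+1)\ \geq\ \sa_d(P)=\LE(\inter(P)).
\end{equation*}
For these facts see \cite{BeckRobins}. The coefficients
$\lE_1(P),\dots,\lE_{d-2}(P)$ can be negative, and for recent work on their
signs we refer to \cite{HHTY,LTX,LiuZhang}. Our subject is how small they can
be when the volume is prescribed.

Upper bounds in terms of the volume go back to Betke and McMullen \cite{BM},
and lower bounds to Henk and Tagami \cite{HT}. To state the latter, write
$\stirl(d,r)$ for the signed Stirling numbers of the first kind and $C^d_{r,i}$
for the coefficient of $z^r$ in $d!\binom{z+i}{d}$, and put
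$M_{r,d}=\min\{C^d_{r,i}: 1\leq i\leq d-2\}$. Then \cite[Theorem 1.1]{HT} says
that for $d\geq 3$ and $1\leq r\leq d-1$
\begin{equation}
 \lE_r(P)\geq\frac{1}{d!}\left\{(-1)^{d-r}\stirl(d+1,r+1)
 +(d!\,\vol(P)-1)\,M_{r,d}\right\}.
\label{eq:ht}
\end{equation}
This bound is sharp for $r\in\{1,2,d-2\}$ \cite{HT}. Tsuchiya \cite{Tsuchiya}
showed that it is also sharp for $r=3$ (with $d\geq 6$) and for even $d-r$, but
not for $r=d-3$ (with $d\geq7$). In that case he found the sharp bound, in
which $M_{r,d}$ is replaced by
\begin{equation*}
 N_{r,d}=\min\left\{C^d_{r,i}: \lceil (d-1)/2\rceil\leq i\leq d-2\right\}
 \ \geq\ M_{r,d}.
\end{equation*}
He conjectured that the same replacement gives the sharp bound for all
$r\leq d-2$ \cite[Conjecture 2.6]{Tsuchiya}, and he confirmed this by computer
for $d\leq 1000$. As far as we know, all cases with $d>1000$, $d-r$ odd and
$4\leq r\leq d-5$ have remained open. Our main result is that the conjecture is
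true.

\begin{theorem} Let $P\in\mathcal{P}^d$, $d\geq 3$, and $1\leq r\leq d-2$. Then
\begin{equation*}
 \lE_r(P)\geq\frac{1}{d!}\left\{(-1)^{d-r}\stirl(d+1,r+1)
 +(d!\,\vol(P)-1)\,N_{r,d}\right\},
\end{equation*}
and for every value of the volume there is a simplex attaining this bound.
\label{thm:main}
\end{theorem}

For even $d-r$ one has $N_{r,d}=M_{r,d}$. For odd $d-r$, however, Theorem
\ref{thm:main} is strictly stronger than \eqref{eq:ht}, apart from at most
logarithmically many $r$.

\begin{proposition} Let $d\geq 1000$, let $d-r\geq 3$ be odd, and let
$r\geq 5\log d$. Then $M_{r,d}<N_{r,d}<0$. If $d-r=k\geq 3$ is odd and fixed,
then $M_{r,d}/N_{r,d}$ grows at least like a positive multiple of $d^{k/2}$.
\label{prop:strict}
\end{proposition}

For fixed $d$ and $r$ we abbreviate $c_i=C^d_{r,d-i}$, so that
\eqref{eq:ehrhart} gives
\begin{equation}
 d!\,\lE_r(P)=\sum_{i=0}^d c_i\,\sa_i(P),\qquad
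 N_{r,d}=\min\{c_i: 2\leq i\leq (d+1)/2\}.
\label{eq:expand}
\end{equation}
The sequence $(c_i)$ oscillates. Tsuchiya \cite[Proposition 2.7]{Tsuchiya}
reduced his conjecture to the following property of it, for odd $d-r$:
\begin{equation}
\begin{gathered}
 \text{there is an index $s$, $2\leq s\leq (d+1)/2$, such that }
 c_1\geq\dots\geq c_s\\
 \text{and } |c_i|\leq -N_{r,d}\text{ for } s\leq i\leq (d+1)/2.
\end{gathered}
\label{eq:property}
\end{equation}
It is this property that he verified for $d\leq 1000$ (see the end of
\cite[Section 2]{Tsuchiya}). We establish it in all remaining dimensions, in a
strict form and for both parities.

\begin{theorem} Let $d\geq 1000$ and $1\leq r\leq d-2$, and let $\ell$ be the
least positive integer with $c_\ell\leq c_{\ell+1}$. Then
$2\leq\ell\leq(d+1)/2$, $c_\ell=N_{r,d}<0$, and
\begin{equation*}
 |c_i|<|c_\ell|\quad\text{for }\ell<i\leq (d+1)/2,
\end{equation*}
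with the sole exception that $c_{\ell+1}=c_\ell$ is allowed.
\label{thm:first}
\end{theorem}

The proof of Theorem \ref{thm:first} needs no computer. For $d<1000$ and odd
$d-r$, Theorem \ref{thm:main} and part i) of the next corollary rely on
Tsuchiya's published verification of \eqref{eq:property}, which we have not
repeated.

\begin{corollary} Let $P\in\mathcal{P}^d$, $d\geq3$, $1\leq r\leq d-2$, and
write $\sa_i=\sa_i(P)$.
\begin{enumerate}
\item[{\rm i)}] Taking the lattice points of $P$ into account, we have
\begin{equation*}
\begin{split}
 d!\,\lE_r(P)\geq{}& |\stirl(d+1,r+1)|
 +|\stirl(d,r)|\left(\sa_1+(-1)^{d-r}\sa_d\right)\\
 &+(d!\,\vol(P)-1-\sa_1-\sa_d)\,N_{r,d}.
\end{split}
\end{equation*}
Equality in Theorem \ref{thm:main} forces $P$ to be a simplex whose only
lattice points are its vertices.
\item[{\rm ii)}] Let $d\geq 1000$ and $J=\{2\leq i\leq (d+1)/2: c_i=N_{r,d}\}$,
so that $J=\{\ell\}$ or $J=\{\ell,\ell+1\}$. For odd $d-r$, equality holds in
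Theorem \ref{thm:main} if and only if $\sa_i=0$ for all $i\geq1$ outside $J$.
For even $d-r$ the same is true with $J\cup(d+1-J)$ in place of $J$.
\end{enumerate}
\label{cor:equality}
\end{corollary}

The coefficient $\lE_{d-1}(P)$ is not covered by Theorem \ref{thm:main}. Since
$P$ has at least $d+1$ facets, it is at least $(d+1)/(2\,(d-1)!)$, as was noted
in \cite{HT}. For completeness we record that only parity can prevent equality.

\begin{proposition} Let $d\geq2$ and $V\geq1$ be integers. The minimum of
$2\,(d-1)!\,\lE_{d-1}(P)$ over all $P\in\mathcal{P}^d$ with $d!\,\vol(P)=V$ is
$d+2$ if $d$ and $V$ are both even, and $d+1$ otherwise.
\label{prop:surface}
\end{proposition}

In Section 2 we interpolate the numbers $c_i$ by a function $A\sin\theta$ and
control its modulus $A$ and its phase $\theta$. The model for this is
Nicholson's integral for the modulus of the Bessel functions
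\cite[\S 13.73]{Watson}, which Durand \cite{Durand} carried over to classical
orthogonal polynomials. Section 3 contains the proofs of Theorem
\ref{thm:first} and Proposition \ref{prop:strict}. There we show that the decay
of $A$ outweighs the loss caused by sampling the first negative arc at integers
only. The statements on polytopes are proved in Section 4.

\section{Modulus and phase of the numbers $C^d_{r,i}$}
From now on $n=d+1$ and $k=d-r$. Let
\begin{equation*}
 p(x)=\prod_{j=1}^d(j-x),\qquad
 F(x)=F_{r,d}(x)=\frac{(-1)^r}{r!}\,p^{(r)}(x).
\end{equation*}
Then $F(x)$ is the coefficient of $z^r$ in $p(x-z)$, and therefore $F(i)=c_i$.
The polynomial $F$ has leading term $\binom{d}{k}(-x)^k$, and by Rolle's
theorem it has $k$ simple zeros $x_1<\dots<x_k$ in $[1,d]$.

\begin{lemma} Let $1\leq r\leq d-1$. Then
\begin{enumerate}
\item[{\rm i)}] $F(n-x)=(-1)^kF(x)$ and
$\sum_{j=1}^k(x_j-n/2)^2=k(k-1)\,n/12$,
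\item[{\rm ii)}] $F(x)-F(x+1)=d\,F_{r,d-1}(x)$,
\item[{\rm iii)}] $x\,F(x)+(d-x)\,F(x+1)=r\int_x^{x+1}F(t)\,dt$.
\end{enumerate}
\label{lem:basic}
\end{lemma}
\begin{proof} The polynomial
$(-1)^dp(n/2+y)=y^d-\frac{d(d-1)n}{24}\,y^{d-2}+\cdots$ is even or odd. Its
$r$-th derivative is a multiple of $y^k-\frac{k(k-1)n}{24}\,y^{k-2}+\cdots$,
which gives i). With $\tilde p(x)=\prod_{j=1}^{d-1}(j-x)$ we have
$p(x)=(d-x)\tilde p(x)$ and $p(x+1)=-x\,\tilde p(x)$. Thus
$p(x)-p(x+1)=d\,\tilde p(x)$ and $x\,p(x)+(d-x)\,p(x+1)=0$. Differentiating
these identities $r$ times yields ii) and iii).
\end{proof}

Next we study the integrals that will appear in our Nicholson-type formula. For
$a\in\R$ and $f(u)\in\{1,\,u,\,\pi-u\}$ let
\begin{equation*}
 K_f(a)=\int_\R \frac{f(u)\,(a^2+u^2)^r}{(\cosh a-\cos u)^n}\,dw,
 \qquad\text{where } u=\pi-\ii w.
\end{equation*}
These functions are even and continuous, and the substitution $w\mapsto -w$
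shows that they are real.

\begin{lemma} Let $1\leq r\leq d-1$. Then $0\leq K_u(a)\leq\pi K_1(a)$ for all
$a$, and $(1+\cosh a)^nK_1(a)$ is non-decreasing for $a\geq0$.
\label{lem:kernel}
\end{lemma}
\begin{proof} The integrand is holomorphic in $0<\operatorname{Re}u<2\pi$ and
decays exponentially as $|\operatorname{Im}u|\to\infty$. So we may integrate
over $u=\pi/2-\ii w$ instead. On this line $X:=\cos u=\ii\tau$ with
$\tau=\sinh w$, and $dw=d\tau/\sin u$, where $\sin u=(1-X^2)^{1/2}$.

Let $\Psi$ be the holomorphic function on $\C\setminus(-\infty,-1]$ with
\begin{equation*}
 \Psi(1)=0,\qquad \Psi'(X)=\int_\R\frac{dv}{\cosh v+X}.
\end{equation*}
An elementary integration and analytic continuation give
$\Psi'(\cos u)=2u/\sin u$, and hence $\Psi(\cos u)=-u^2$, for
$|\operatorname{Re}u|<\pi$. With $b=\cosh a$ it follows that
\begin{equation*}
 a^2+u^2=\Psi(b)-\Psi(X)=(b-X)\,\chi,\qquad
 \chi=\int_0^1\Psi'(t\,b+(1-t)X)\,dt,
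\end{equation*}
and so
\begin{equation}
 K_f(a)=\int_\R\frac{f(u)}{\sin u}\cdot\frac{\chi^r}{(b-X)^{k+1}}\,d\tau.
\label{eq:kernel}
\end{equation}

Let $\mathcal B$ be the class of those functions of $\tau$ which are Fourier
transforms of finite non-negative measures on $\R$. It is closed under products
and under non-negative mixtures that converge at $\tau=0$, and it contains
$1/(c\pm X)$ for $c>0$. An integrable member of $\mathcal B$ has a non-negative
integral, as one sees by multiplying with $e^{-\delta\tau^2}$ and letting
$\delta\to0$. Now $\mathcal B$ contains $\chi$, $1/(b-X)$ and
\begin{equation*}
 \frac{u}{\sin u}=\frac12\Psi'(X),\qquad
 \frac{\pi-u}{\sin u}=\frac12\Psi'(-X),
\end{equation*}
and hence also $1/\sin u$. Members of $\mathcal B$ are bounded and $k+1\geq2$,
so \eqref{eq:kernel} shows that $K_u\geq0$ and $\pi K_1-K_u=K_{\pi-u}\geq0$.

For the last claim we regard $K_1=\int_\R I\,d\tau$ as a function of $b$, where
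\begin{equation*}
 I=(\Psi(b)-\Psi(X))^r\,(b-X)^{-n}\,(1-X^2)^{-1/2},
\end{equation*}
and we put $\mathcal E=(1+b)\,\partial_b+(1+X)\,\partial_X$. Since
$\int_\R\partial_X((1+X)I)\,d\tau=0$, we have
\begin{equation}
 (1+b)\,\partial_bK_1+n\,K_1=\int_\R(\mathcal E+n+1)\,I\,d\tau .
\label{eq:euler}
\end{equation}
The three factors of $I$ satisfy
\begin{gather*}
 \mathcal E(\Psi(b)-\Psi(X))=(b-X)\,\tilde\chi,\qquad
 \tilde\chi=\int_\R\frac{(\cosh v-1)\,dv}{(\cosh v+b)(\cosh v+X)},\\
 (\mathcal E+n)(b-X)^{-n}=0,\qquad
 (\mathcal E+1)(1-X^2)^{-1/2}=\frac{(1-X^2)^{-1/2}}{1-X}.
\end{gather*}
Consequently
\begin{equation*}
 (\mathcal E+n+1)\,I=\left(r\,\chi^{r-1}\tilde\chi+\frac{\chi^r}{1-X}\right)
 \frac{1}{(b-X)^{k+1}\sin u}.
\end{equation*}
This is an integrable member of $\mathcal B$, because $\tilde\chi\in\mathcal B$.
Hence \eqref{eq:euler} is non-negative, that is,
$\partial_b((1+b)^nK_1)\geq0$.
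\end{proof}

\begin{proposition} Let $1\leq r\leq d-1$ and $q(x)=x/(n-x)$. There are real
analytic functions $A>0$ and $\theta$ on $(0,n)$ with $F=A\sin\theta$ such that
\begin{enumerate}
\item[{\rm i)}] $\theta$ is strictly increasing and $\theta'\leq\pi$,
\item[{\rm ii)}] $A$ is convex,
\item[{\rm iii)}] $A(x+s)\leq q(x+s/2)^s\,A(x)$ whenever $0<x<x+s\leq n/2$.
\end{enumerate}
In particular, $A$ is strictly decreasing on $(0,n/2]$, and any two zeros of
$F$ are at distance at least $1$.
\label{prop:envelope}
\end{proposition}
\begin{proof} Let $y=x-n/2$. The reflection formula gives
$p(x)=\Gamma(x)\Gamma(n-x)\sin(\pi x)/\pi$, and Euler's beta integral reads
\begin{equation}
 \int_\R\frac{e^{ys}\,ds}{(2\cosh(s/2))^n}
 =\frac{\Gamma(n/2+y)\,\Gamma(n/2-y)}{\Gamma(n)}.
\label{eq:beta}
\end{equation}
Differentiating $r$ times, we find $F=\operatorname{Im}Z$ with
\begin{equation*}
 Z(x)=\frac{(-1)^r\,d!}{\pi\,r!}\;e^{\ii\pi x}
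 \int_\R\frac{(s+\ii\pi)^r\,e^{ys}}{(2\cosh(s/2))^n}\,ds .
\end{equation*}
The derivative $Z'$ has one more factor $s+\ii\pi$ in the integrand. We write
$Z\overline Z$ and $Z'\overline Z$ as double integrals over $(s,t)$ and
substitute $s=a+w$, $t=a-w$. With $u=\pi-\ii w$ we have $s+\ii\pi=a+\ii u$,
$t-\ii\pi=a-\ii u$ and $4\cosh(s/2)\cosh(t/2)=2(\cosh a-\cos u)$. So there is a
constant $\gamma>0$ with
\begin{equation}
 |Z|^2=\gamma\int_\R e^{2ay}K_1(a)\,da,\qquad
 \operatorname{Im}(Z'\overline Z)=\gamma\int_\R e^{2ay}K_u(a)\,da .
\label{eq:nicholson}
\end{equation}
By Lemma \ref{lem:kernel} we have $K_1\geq0$, and $K_1\not\equiv0$ because
$Z\not\equiv0$. Hence $Z$ has no zeros, and we may write $Z=A\,e^{\ii\theta}$.
From $A^2\theta'=\operatorname{Im}(Z'\overline Z)$ and Lemma \ref{lem:kernel} we
get $0\leq\theta'\leq\pi$. The analytic function $\theta$ is not constant, since
$F\not\equiv0$ has a zero, and i) follows. By \eqref{eq:nicholson} and
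H\"older's inequality $\log A$ is convex, which implies ii).

For iii) we use \eqref{eq:beta} with $2n$ and $2y$ in place of $n$ and $y$. It
shows that, up to a positive constant, $A^2/(\Gamma(2x)\Gamma(2n-2x))$ is the
mean of $\kappa(a)=(1+\cosh a)^nK_1(a)$ with respect to the probability measure
on $(0,\infty)$ proportional to $\cosh(2ay)\,(1+\cosh a)^{-n}da$. The derivative
of this mean with respect to $y$ is the covariance of $\kappa(a)$ and
$2a\tanh(2ay)$. For $y\leq0$ the first function is non-decreasing in $a$ and the
second is non-increasing, so the covariance is at most $0$. With
$\psi=\Gamma'/\Gamma$, which satisfies $\psi'(t)\geq1/t$, we conclude that
\begin{equation*}
 -\frac{A'(x)}{A(x)}\geq\psi(2n-2x)-\psi(2x)\geq\log\frac{n-x}{x}
 \qquad\text{for }0<x\leq n/2.
\end{equation*}
The right hand side is convex on $(0,n/2]$. So its integral over $[x,x+s]$ is at
least $s$ times its value at the midpoint, and this is iii).
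\end{proof}

\section{The first minimum of the numbers $C^d_{r,i}$}
Let $d\geq3$ and $1\leq r\leq d-2$, and let $\zeta\in(x_1,x_2)$ be the smallest
zero of $F'$. Then $F$ decreases strictly on $(-\infty,\zeta]$, increases
strictly on $[\zeta,x_2]$, and is negative on $(x_1,x_2)$. As in Theorem
\ref{thm:first}, let $\ell$ be the least positive integer with
$c_\ell\leq c_{\ell+1}$. The next lemma describes the first negative arc of $F$
in every dimension.

\begin{lemma} There are $\xi$ and $H>0$ with $x_1<\xi<\xi+1<x_2$ and
$F(\xi)=F(\xi+1)=-H$, and they have the following properties.
\begin{enumerate}
\item[{\rm i)}] $|F|>H$ on $(\xi,\xi+1)$, $|F|<H$ on
$[x_1,x_2]\setminus[\xi,\xi+1]$, and
\begin{equation*}
 \int_{x_1}^{x_2}\max\{|F(t)|-H,\,0\}\,dt=\frac kr\,H.
\end{equation*}
\item[{\rm ii)}] $\ell=\lceil\xi\rceil$, $2\leq\ell\leq n/2$ and
$N_{r,d}\leq c_\ell\leq-H<0$.
\item[{\rm iii)}] If $k\geq4$, then $\eta=d/2-\xi$ satisfies
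\begin{equation*}
 \eta\geq\frac{k-2}{2}\qquad\text{and}\qquad
 \eta\geq\frac{k-3}{8}+\sqrt{\frac{(k-2)\,d}{12}}.
\end{equation*}
\end{enumerate}
\label{lem:window}
\end{lemma}
\begin{proof} Since $x_2-x_1\geq1$, the difference $F(x)-F(x+1)$ is non-negative
at $x_1$ and non-positive at $x_2-1$. So it has a zero $\xi\in[x_1,x_2-1]$, and
we put $H=-F(\xi)$. Lemma \ref{lem:basic} iii) gives
$d\,H=r\int_\xi^{\xi+1}|F(t)|\,dt$. Hence $H>0$ and
$x_1<\xi<\zeta<\xi+1<x_2$, and i) follows.

As $F$ decreases on $(-\infty,\xi]$ and $F<-H$ on $(\xi,\xi+1)$, we have
$F(x)>F(x+1)$ for all $x<\xi$. Moreover $F\geq-H$ on $[\xi+1,\xi+2]$, because
$F\geq0$ on $[x_2,x_2+1]$. This shows that $\ell=\lceil\xi\rceil$ and
$c_\ell\leq-H$. By Lemma \ref{lem:basic} ii), $\xi$ is the smallest zero of
$F_{r,d-1}$. The zeros of that polynomial are symmetric about $d/2$, so
$1<\xi\leq d/2$, and ii) follows.

Write these zeros as $d/2+y_j$ with $\eta=y_1>\dots>y_{k-1}=-\eta$. By
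Proposition \ref{prop:envelope} their mutual distances are at least $1$. Thus
$2\eta\geq k-2$ and $|y_j|\leq\eta-\min\{j-1,k-1-j\}$, and these minima add up
to $\lfloor(k-2)^2/4\rfloor\geq(k-1)(k-3)/4$. With Lemma \ref{lem:basic} i) we
obtain
\begin{equation*}
 \frac{(k-2)\,d}{12}=\frac{1}{k-1}\sum_jy_j^2\leq\frac{\eta}{k-1}\sum_j|y_j|
 \leq\eta\Big(\eta-\frac{k-3}{4}\Big)\leq\Big(\eta-\frac{k-3}{8}\Big)^2,
\end{equation*}
which completes the proof of iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}] Put $h=-c_\ell\geq H$. By Lemma
\ref{lem:window}, every integer $i\in[x_1,x_2]$ satisfies $|c_i|\leq h$, and for
$\ell<i\leq x_2$ equality occurs only if $\xi=\ell$ and $i=\ell+1$. So it
suffices to prove that
\begin{equation*}
 |F(j)|<h\quad\text{for every integer $j$ with }x_2<j\leq n/2.
\end{equation*}
We fix such a $j$. Its existence implies $k\geq4$, by the symmetry of the zeros.

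After adding a multiple of $\pi$ to $\theta$ we have $|F|=A\,|\sin\theta|$ with
$\theta(x_1)=0$ and $\theta(x_2)=\pi$. Define $m$ by $\theta(m)=\pi/2$. Since
$0\leq\theta'\leq\pi$, for $|t|\leq1/2$ we have
\begin{equation}
 m+t\in[x_1,x_2]\qquad\text{and}\qquad |F(m+t)|\geq A(m+t)\cos\pi t.
\label{eq:cos}
\end{equation}

Suppose first that $j<m+1$. Then $x_1<j-1<m$, and hence
$0<\theta(j)-\pi\leq\theta(j-1)<\pi/2$. Together with $A(j)<A(j-1)$ this gives
$|F(j)|<|F(j-1)|\leq h$.

From now on let $j\geq m+1$. We show that even $A(j)<h$. This is clear if
$A(m)\leq H$, so we may assume that
\begin{equation*}
 H=A(m)\cos\varphi\quad\text{for some }\varphi\in(0,\pi/2).
\end{equation*}
Then $|F(m)|=A(m)>H$, and therefore $m<\xi+1$. By Lemma \ref{lem:window} i),
\eqref{eq:cos} and the inequality $A(m+t)+A(m-t)\geq2A(m)$,
\begin{equation*}
 \frac kr\,H\geq\int_{-\varphi/\pi}^{\varphi/\pi}\big(A(m)\cos\pi t-H\big)\,dt
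 =\frac2\pi\,H\,(\tan\varphi-\varphi).
\end{equation*}
Thus
\begin{equation}
 \tan\varphi-\varphi\leq\frac{\pi k}{2r}.
\label{eq:loss}
\end{equation}
It remains to compare $\cos\varphi$ with the decay of $A$ between $m$ and $j$.

\smallskip
\noindent{\it Case 1: $r\leq0.65\,d$.} The first bound in Lemma
\ref{lem:window} iii) gives $m<r/2+2$, and since $d\geq1000$ we have
$r/2+17/6<n/3$. Note that $q(x)<1/2$ for $0<x<n/3$.

If $j<m+4/3$, then $m\leq j-1<m+1/3$ and $j-1/2<n/3$. Proposition
\ref{prop:envelope} iii) and \eqref{eq:cos} yield
$A(j)<A(j-1)/2\leq|F(j-1)|\leq h$.

If $j\geq m+4/3$, then $A(j)\leq q(r/2+8/3)^{4/3}A(m)$, again by Proposition
\ref{prop:envelope} iii). We have
$1/\cos\varphi-\tan\varphi\leq\cos\varphi\leq\pi/2-\varphi$, so \eqref{eq:loss}
implies $\cos\varphi\geq2r/(\pi d)$. Hence $A(j)<H\leq h$ follows from
\begin{equation*}
 q(r/2+8/3)^{4/3}<\frac{2r}{\pi d}\qquad\text{for real }r\in[1,\,0.65\,d].
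\end{equation*}
The left hand side is convex in $r$, so only the endpoints have to be checked.
For $r=1$ it is less than $(3.2/d)^{4/3}<0.48/d<2/(\pi d)$. For $r=0.65\,d$ it
is less than $2^{-4/3}<0.4<1.3/\pi$.

\smallskip
\noindent{\it Case 2: $4\leq k<0.35\,d$.} Let $\varepsilon=k/d$ and
$\lambda=\frac13\sqrt\varepsilon+\frac58\,\varepsilon$. We claim that
\begin{equation}
 \tan^2(\varphi/2)\leq\lambda\leq\frac{2(\eta-1)}{n}.
\label{eq:two}
\end{equation}
This will finish the proof. Indeed, it gives
$m+1/2<n/2-(\eta-1)\leq(1-\lambda)\,n/2$ and
$\cos\varphi\geq(1-\lambda)/(1+\lambda)$, and so
\begin{equation*}
 A(j)\leq A(m+1)\leq q(m+1/2)\,A(m)<\frac{1-\lambda}{1+\lambda}\,A(m)
 \leq H\leq h.
\end{equation*}

For the right inequality in \eqref{eq:two} we use the second bound in Lemma
\ref{lem:window} iii) and $n\leq1.001\,d$. They reduce it to
$f(\sqrt\varepsilon)\geq0$, where
\begin{equation*}
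 f(s)=\sqrt{\frac{s^2-2/d}{3}}+\frac{s^2}{4}-\frac{11}{4d}
 -1.001\Big(\frac s3+\frac{5s^2}{8}\Big).
\end{equation*}
The function $f$ is concave on the interval $[2/\sqrt d,\sqrt{0.35}\,]$, which
contains $\sqrt\varepsilon$. For $d\geq1000$ it is positive at both ends:
\begin{equation*}
 f(2/\sqrt d)>\frac{0.149}{\sqrt d}-\frac{4.26}{d}>0,\qquad
 f(\sqrt{0.35})>0.340+0.084-0.417>0.
\end{equation*}

For the left inequality let $t=\tan(\varphi/2)\in(0,1)$. Then
\begin{equation*}
 \tan\varphi-\varphi
 =2\sum_{\nu\geq1}\Big(1-\frac{(-1)^\nu}{2\nu+1}\Big)t^{2\nu+1}
 \geq\frac83\,t^3+\frac85\sum_{\nu\geq2}t^{2\nu+1}
 \geq\frac{8\,t^3}{3\,(1-0.6\,t^2)}.
\end{equation*}
If $t^2>\lambda$, then \eqref{eq:loss} and $k/r=\varepsilon/(1-\varepsilon)$
imply
\begin{equation}
 \frac{1-0.6\,\lambda}{1-\varepsilon}
 >\frac{16}{3\pi}\cdot\frac{\lambda^{3/2}}{\varepsilon}.
\label{eq:contra}
\end{equation}
The arithmetic-geometric mean inequality for $\frac16\sqrt\varepsilon$,
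$\frac16\sqrt\varepsilon$, $\frac58\varepsilon$ gives
$\lambda^3\geq\frac{15}{32}\,\varepsilon^2$, so the right hand side of
\eqref{eq:contra} exceeds $1.16$. On the other hand, $\varepsilon<0.35$ gives
$\lambda\geq1.188\,\varepsilon$, so the left hand side is at most
$(1-0.71\,\varepsilon)/(1-\varepsilon)\leq0.7515/0.65<1.16$. This contradiction
proves \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strict}] We know that $N_{r,d}<0$.
As $k$ is odd, Lemma \ref{lem:basic} i) gives $M_{r,d}\leq F(d-1)=-F(2)$, while
$N_{r,d}=c_\ell\geq F(\zeta)$ by Theorem \ref{thm:first}. So for the first claim
it is enough to show that $F(2)>-F(\zeta)$. The graph of $F$ is convex on
$(-\infty,\zeta]$ and hence lies above its tangent at $x_1$. Therefore it
suffices to prove that $x_1-2>\zeta-x_1$.

Let $0\leq s\leq r$, let $z_1<z_2<\dots$ be the zeros of $p^{(s)}$, and let $z$
be the smallest zero of $p^{(s+1)}$. Then
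\begin{equation}
 \frac{1}{z-z_1}=\sum_{j\geq2}\frac{1}{z_j-z}.
\label{eq:logder}
\end{equation}
In particular $z_2-z\geq z-z_1$. The $z_j$ have mutual distances at least $1$,
so $z_j-z\geq j-3/2$, and the sum in \eqref{eq:logder} is at most $3+\log d$.
Adding up the steps $z-z_1$ for $s<r$, we obtain $x_1\geq1+r/(3+\log d)$. For
$s=r$, \eqref{eq:logder} gives $\zeta-x_1\leq(x_k-x_1)/(k-1)$.

If $r\leq d/2$, it follows that $\zeta-x_1<2.1$, whereas $r\geq5\log d$ implies
$x_1-2>2.4$. If $r>d/2$, we use $(x_k-x_1)^2\leq k(k-1)\,n/6$ from Lemma
\ref{lem:basic} i) and get, for $d\geq 1000$,
\begin{equation*}
 \zeta-x_1\leq\frac{\sqrt n}{2}<\frac{d}{2\,(3+\log d)}-1<x_1-2.
\end{equation*}

Finally let $k$ be fixed. All zeros of $F$ lie within $\rho=k\sqrt{n/24}$ of
$n/2$. Pairing symmetric zeros we find $|F|\leq\binom dk\rho^k$ on $[x_1,x_k]$,
and so $|N_{r,d}|\leq\binom dk\rho^k$. On the other hand,
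$|M_{r,d}|\geq F(2)\sim\binom dk(d/2)^k$ as $d\to\infty$. This gives the second
claim.
\end{proof}

\section{Lower bounds on $\lE_r(P)$}
We begin with the simplices that will be extremal. Let $V\geq1$, and let
$w_0=1,w_1,\dots,w_d$ be integers with sum $0$. With the unit vectors $e_j$ put
$\Delta(V,w)=\conv\{v_0,\dots,v_d\}$, where
\begin{equation*}
 v_0=V e_d-\sum_{j=1}^{d-1}w_j\,e_j,\qquad
 v_j=e_j\ \ (1\leq j\leq d-1),\qquad v_d=0.
\end{equation*}
This simplex has volume $V/d!$, and $\sum_j(w_j/V)(v_j,1)=(e_d,0)$. Hence the
$V$ lattice points in the half-open parallelepiped spanned by the $(v_j,1)$ are
$\sum_j\{l\,w_j/V\}(v_j,1)$, $0\leq l<V$, where $\{\cdot\}$ is the fractional
part. By \cite[Corollary 3.11]{BeckRobins} we have
\begin{equation}
 \sum_{i=0}^d\sa_i(\Delta(V,w))\,z^i=\sum_{l=0}^{V-1}z^{\sum_j\{l\,w_j/V\}}.
\label{eq:simplex}
\end{equation}
Counting the points whose $j$-th coefficient vanishes, we also see that the
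facet opposite to $v_j$ has normalized volume $\gcd(w_j,V)$.

We further need the inequalities
\begin{equation}
 \sum_{j=2}^i\big(\sa_j(P)-\sa_{n-j}(P)\big)\geq0,\qquad2\leq i\leq d/2,
\label{eq:stapledon}
\end{equation}
which hold for all $P\in\mathcal{P}^d$. They were suggested by Hibi \cite{Hibi}
and proved by Stapledon \cite[Theorem 2.19]{Stapledon}. The summation by parts
in the next proof is a variant of the one in \cite{Tsuchiya}.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:equality}]
Write $N=N_{r,d}$, $\sa_i=\sa_i(P)$ and $V=d!\,\vol(P)$, and recall from Lemma
\ref{lem:window} that $N<0$. We have $c_0=(-1)^k\stirl(d+1,r+1)>0$,
$c_1=|\stirl(d,r)|$ and $c_{n-i}=(-1)^kc_i$. So \eqref{eq:expand} can be written
as
\begin{equation}
 d!\,\lE_r(P)=c_0+(V-1)N+c_1\big(\sa_1+(-1)^k\sa_d\big)-N(\sa_1+\sa_d)+S,
\label{eq:split}
\end{equation}
where $S=\sum_{i=2}^{d-1}(c_i-N)\,\sa_i$. We claim that $S\geq0$.

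For even $k$ every term of $S$ is non-negative. Let $k$ be odd. Then
\eqref{eq:property} holds, by Theorem \ref{thm:first} (with $s=\ell$) if
$d\geq1000$, and by \cite{Tsuchiya} otherwise. Therefore the numbers
$\beta_i=\max\{c_i+N,0\}$, $2\leq i\leq n/2$, are non-increasing. For odd $d$
the last of them is $0$, since $c_{n/2}=0$. Hence
\begin{equation}
\begin{split}
 S={}&\sum_{2\leq i\leq n/2}(c_i-N-\beta_i)\,\sa_i
 +\sum_{2\leq i\leq d/2}(\beta_i-c_i-N)\,\sa_{n-i}\\
 &+\sum_{2\leq i\leq d/2}\beta_i\,(\sa_i-\sa_{n-i}).
\end{split}
\label{eq:three}
\end{equation}
The coefficients in the first sum equal $\min\{-2N,\,c_i-N\}\geq0$, and those in
the second sum are non-negative by the definition of $\beta_i$. Summation by
parts and \eqref{eq:stapledon} show that the third sum is non-negative as well.

So $S\geq0$, which is the inequality in Corollary \ref{cor:equality} i). Since
$\sa_1\geq\sa_d\geq0$ and $N<0$, the inequality of Theorem \ref{thm:main}
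follows from \eqref{eq:split}, with equality if and only if
$\sa_1=\sa_d=S=0$. In that case $\LE(P)=d+1$, and the proof of i) is complete.

To see that the bound is attained, choose $i$ with $2\leq i\leq n/2$ and
$c_i=N$. Let $w$ consist of $i$ pairs $1,-1$ followed by zeros. By
\eqref{eq:simplex} the $h^\star$-polynomial of $\Delta(V,w)$ is $1+(V-1)z^i$, so
we have equality. Simplices with this $h^\star$-polynomial are known from
\cite{BM,Higashitani}, and they were used for the same purpose in
\cite{HT,Tsuchiya}.

It remains to prove ii). The description of $J$ is part of Theorem
\ref{thm:first}, the stated conditions are sufficient by \eqref{eq:expand}, and
for even $k$ their necessity is clear from the definition of $S$. Let $k$ be odd
and suppose that equality holds. Then $\sa_1=\sa_d=0$, and the three sums in
\eqref{eq:three} vanish. The first one gives $\sa_i=0$ for $2\leq i\leq n/2$,
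$i\notin J$. In particular $\sa_2=\dots=\sa_{\ell-1}=0$, and
\eqref{eq:stapledon} yields $\sa_{n-i}=0$ for $2\leq i<\ell$. For
$\ell\leq i\leq d/2$ we have $c_i<-N$ by Theorem \ref{thm:first}. So the
coefficient of $\sa_{n-i}$ in the second sum is positive, and again
$\sa_{n-i}=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surface}] Let
$\sigma=2\,(d-1)!\,\lE_{d-1}(P)$. As the sum of the normalized volumes of the
facets, $\sigma$ is at least $d+1$. By \eqref{eq:ehrhart} we also have
\begin{equation*}
 \sigma=\sum_{i=0}^d(d+1-2i)\,\sa_i(P)\equiv(d+1)\,V\pmod 2.
\end{equation*}
So $\sigma\geq d+2$ if $d$ and $V$ are even. For $P=\Delta(V,w)$ we have
$\sigma=\sum_j\gcd(w_j,V)$. If $d$ is odd, the choice $w=(1,-1,\dots,1,-1)$
gives $\sigma=d+1$. If $d$ is even, the choice $w=(1,1,-2,1,-1,\dots,1,-1)$
gives $\sigma=d+\gcd(2,V)$.
\end{proof}

\end{document}
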